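\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{eucal}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
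\newcommand{\tri}{\triangleright}
\newcommand{\opp}{\mathrm{op}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Stab}{Stab}

\title{A short proof of finiteness of fibers for Hopf Galois orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartwig \cite{Har2021} proved that a Hopf Galois order has only finitely many simple Harish-Chandra modules over a cofinite maximal ideal $\Fm$ with finite-dimensional stabilizer, and that their generalized weight spaces of weight $\Fm$ are finite-dimensional. We give a short elementary proof of this theorem in its full generality.

The proof has two steps:
(1) modulo $\Fm$ on both sides, in a suitable sense, the order is controlled by a finitely generated bimodule;
(2) for any algebra with this property, the fiber is bounded by counting generators of a single weight space.
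Completions, the theory of Harish-Chandra subalgebras, and the antipode are not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\La$ be a commutative subalgebra of an algebra $A$, and let $\Fm$ be a maximal ideal of $\La$ of finite codimension. The \emph{fiber} $\Irr(A,\Fm)$ consists of the isomorphism classes of simple Harish-Chandra $A$-modules in which the weight $\Fm$ occurs. In \cite{DroFutOvs1994}, Drozd, Futorny and Ovsienko studied it through the completed algebra
\[
\widehat A_\Fm=\varprojlim A/(A\Fm^N+\Fm^NA),
\]
assuming that $\La$ is a \emph{Harish-Chandra subalgebra}, that is, that each $\La X\La$ with $X\in A$ is finitely generated both as a left and as a right $\La$-module. They showed that the fiber is finite when $\widehat A_\Fm$ is finite over the completion of $\La$.

Futorny and Ovsienko \cite{FutOvs2010,FutOvs2014} applied this framework to Galois orders, at ideals with finite stabilizer, and Webster \cite{Web2019} applied it to principal flag orders. Hartwig \cite{Har2021} then replaced the acting monoid by a coideal subalgebra $\CH$ of a Hopf algebra. His main finiteness theorem \cite[Thm.~4.23]{Har2021} says that, if the stabilizer $\Stab(\CH,\Fm)$ is finite-dimensional, then every $\CH$-Galois $\La$-order and its opposite have a finite fiber over $\Fm$, with finite-dimensional generalized weight spaces of weight $\Fm$. More recently, Fillmore \cite{Fil2023} extended the criterion of \cite{DroFutOvs1994} to block modules, assuming two-sided finiteness of the completed algebra. Schwarz \cite{Sch2026} carried the method of \cite{FutOvs2010,FutOvs2014} over to arbitrary characteristic.

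In this paper we give a direct proof of Hartwig's theorem (Theorem \ref{thm:main}). The proof in \cite{Har2021} verifies the hypotheses of \cite{DroFutOvs1994}, and so it must establish finite generation on the left and on the right separately. Our observation is that finite generation \emph{as a bimodule} is enough. This weaker property follows from left finite generation, which is the easy side. It is also unchanged on passing to the opposite algebra. As a result, the following parts of the earlier proof are no longer needed:
\begin{enumerate}[{\rm (1)}]
\item the completed algebra, the correspondence with its discrete modules, and the finiteness theorem of \cite{DroFutOvs1994};
\item the antipode identities and the Harish-Chandra subalgebra property \cite[Lem.~3.14, Lem.~3.16]{Har2021};
\item the determinant argument and the whole right-handed half of the Futorny-Ovsienko property \cite[Lem.~3.17, Thm.~3.18]{Har2021};
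\item the fact that sums of superfluous subcoalgebras are superfluous \cite[Lem.~4.10, Cor.~4.12]{Har2021}.
\end{enumerate}
Beyond textbook facts on noetherian modules and composition series, we use only the local finiteness of coalgebras and comodules.

Section \ref{sec:settings} recalls the definitions. In Section \ref{sec:orders} we construct the bimodule (Proposition \ref{prp:bimodule}), using two earlier ideas for which we include complete arguments. Evaluating an operator at finitely many elements of $\La$ comes from \cite[Thm.~2.21]{Har2020} and \cite[Thm.~3.18]{Har2021}. Multiplying by a reductor is the key step of \cite[Lem.~4.21]{Har2021}, and it has a precursor in \cite[Lem.~5.2]{FutOvs2010}.

In Section \ref{sec:HC} we replace the theory of \cite{DroFutOvs1994} by a Nakayama argument (Lemma \ref{lem:generators}) and deduce the theorem. Bounding a fiber by means of modules generated by one vector killed by $\Fm$ is a known device; see \cite{FutOvs2014,Web2019,SilWeb2020}. Here we count the $\La$-module generators of the weight space instead of bounding its dimension, and this is what lets us do without right finite generation. We end with an example in which $\La$ is not a Harish-Chandra subalgebra and the proof still applies.

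\section{Settings}\label{sec:settings}

The ground field $\K$ is arbitrary. All definitions in this paper are those of \cite{Har2021}.

\begin{Definition}\label{def:setting}
Let $\tH$ be a Hopf algebra with bijective antipode, counit $\ep$, and comultiplication $\Delta(x)=x_{(1)}\otimes x_{(2)}$. A subspace $\CC\subset\tH$ is a \emph{left coideal} if $\Delta(\CC)\subset\tH\otimes\CC$. A \emph{setting} $(\CH,\La)$ consists of a subalgebra $\CH\subset\tH$ which is a left coideal, and a left $\tH$-module algebra $\La$, with action $\tri$, such that
\begin{enumerate}[{\rm (i)}]
\item $\La$ is a commutative noetherian domain;
\item the module algebra structure extends to the fraction field $L$ of $\La$;
\item the smash product $\La\#\CH$ acts faithfully on $\La$.
\end{enumerate}
\end{Definition}

\begin{Notation}\phantom{X}
\begin{enumerate}
\item The smash product $L\#\tH$ is the space $L\otimes\tH$, with $L$ and $\tH$ as subalgebras and
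\begin{equation}\label{eq:smash}
xa=(x_{(1)}\tri a)\,x_{(2)},\qquad x\in\tH,\ a\in L.
\end{equation}
It contains $\La\#\CH\subset L\#\CH$ as subalgebras. An element $X=\sum_i f_ix_i$ acts on $L$ by $\widehat X(a)=\sum_i f_i\,(x_i\tri a)$.
\item The commutative ring $\La\otimes\La$ acts on $L\#\tH$ by $(a\otimes b)\cdot X=aXb$. This action commutes with left multiplication by $L$.
\item Products of subsets, such as $L\CC$ or $\Fm X\La$, denote linear spans. A \emph{bimodule} is a $(\La,\La)$-bimodule.
\end{enumerate}
\end{Notation}

\begin{Definition}\label{def:stabilizer}
Let $\Fm$ be a maximal ideal of $\La$, and put $\Fn=\Fm\otimes\La+\La\otimes\Fm$.
\begin{enumerate}[{\rm (i)}]
\item A \emph{reductor} for a subcoalgebra $\CD\subset\tH$ is an element $R=\sum_i r_i\otimes s_i\in\La\otimes\La$ which is invertible modulo $\Fn$ and satisfies $\sum_i r_i\,(x\tri s_i)=0$ for every $x\in\CD$.
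\item A subcoalgebra is \emph{superfluous} if each of its finite-dimensional subcoalgebras has a reductor. The sum of all superfluous subcoalgebras of $\tH$ is denoted by $\CS(\tH,\Fm)$.
\item The \emph{stabilizer} is $\Stab(\CH,\Fm)=\CH/\CS(\CH,\Fm)$, where
\[
\CS(\CH,\Fm)=\{x\in\CH\mid \Delta(x)\in\CS(\tH,\Fm)\otimes\CH\}.
\]
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem:finiteness}
We will use the following standard fact \cite[Thm.~5.1.1]{Mon1993}. A finite subset of a coalgebra lies in a finite-dimensional subcoalgebra, and a finite subset of a comodule lies in a finite-dimensional subcomodule.
\end{Remark}

\section{Hopf Galois orders}\label{sec:orders}

\begin{Definition}
Let $(\CH,\La)$ be a setting. A subalgebra $F$ with $\La\subset F\subset L\#\CH$ is an \emph{$\CH$-Galois $\La$-order} if $LF=L\#\CH$ and $\widehat X(\La)\subset\La$ for every $X\in F$.
\end{Definition}

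In this section $F$ is such an order.

\begin{Lemma}\label{lem:left}
If $\CC\subset\CH$ is a finite-dimensional subspace, then $F\cap L\CC$ is a finitely generated left $\La$-module.
\end{Lemma}

\begin{proof}
For each $a\in\La$, the map $L\CC\to L$, $X\mapsto\widehat X(a)$, is left $L$-linear. The kernels of these maps intersect in zero, as one sees by clearing the denominators of $X$ and applying Definition \ref{def:setting}(iii). Since $\dim_L L\CC<\infty$, finitely many of the kernels, say those for $a_1,\ldots,a_n$, already intersect in zero. Hence $X\mapsto\big(\widehat X(a_1),\ldots,\widehat X(a_n)\big)$ embeds $F\cap L\CC$ into the noetherian module $\La^n$.
\end{proof}

\begin{Proposition}\label{prp:bimodule}
If $\Stab(\CH,\Fm)$ is finite-dimensional, then $F$ has a finitely generated subbimodule $B$ such that
\begin{equation}\label{eq:star}
X\in B+\Fm X\La+\La X\Fm
\end{equation}
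for every $X\in F$.
\end{Proposition}

\begin{proof}
By Remark \ref{rem:finiteness}, applied to the left $\tH$-comodule $\CH$, there is a finite-dimensional left coideal $\CC\subset\CH$ with $\CH=\CC+\CS(\CH,\Fm)$. By \eqref{eq:smash}, $L\CC$ is a subbimodule of $L\#\CH$. Thus $B=F\cap L\CC$ is a subbimodule of $F$, and it is finitely generated by Lemma \ref{lem:left}.

Let $X\in F$. Applying $\Id\otimes\ep$ in Definition \ref{def:stabilizer}(iii) shows that $\CS(\CH,\Fm)\subset\CS(\tH,\Fm)$. So in $L\#\tH$ we can write
\[
X=Y+f_1y_1+\cdots+f_ky_k,\qquad Y\in L\CC,\quad f_j\in L,
\]
with each $y_j$ in a superfluous subcoalgebra. By Remark \ref{rem:finiteness}, $y_j$ lies in a subcoalgebra that has a reductor $R_j=\sum_i r_i\otimes s_i$. Then
\[
R_j\cdot y_j=\sum_i r_i\,\big((y_j)_{(1)}\tri s_i\big)\,(y_j)_{(2)}=0 .
\]
The product $R_1\cdots R_k$ is invertible modulo $\Fn$, so it has a multiple $R\in1+\Fn$. This $R$ kills every $f_jy_j$. Therefore $R\cdot X=R\cdot Y\in F\cap L\CC=B$, while $X-R\cdot X\in\Fn\cdot X=\Fm X\La+\La X\Fm$.
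\end{proof}

\section{Harish-Chandra modules}\label{sec:HC}

\subsection{Generalities}

Let $A$ be any algebra with a commutative noetherian subalgebra $\La$.

\begin{Definition}
For a left $A$-module $V$ and a maximal ideal $\Fm$ of $\La$, put
\[
V^\Fm=\{v\in V\mid \Fm^Nv=0\text{ for some }N\}.
\]
We call $V$ a \emph{Harish-Chandra module} if it is the direct sum of the $\La$-submodules $V^\Fm$, over all maximal ideals of finite codimension. The simple Harish-Chandra modules with $V^\Fm\neq0$, taken up to isomorphism, form the set $\Irr(A,\Fm)$.
\end{Definition}

From now on $\Fm$ is a maximal ideal of finite codimension $d=\dim_\K\La/\Fm$. Each $\Fm^i/\Fm^{i+1}$ is finitely generated over $\La/\Fm$, so each $\La/\Fm^N$ is finite-dimensional. A finitely generated $\La$-submodule of $V^\Fm$ is killed by a power of $\Fm$, and is therefore finite-dimensional.

\subsection{Generators of a weight space}

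\begin{Lemma}\label{lem:generators}
Suppose that $B=\La X_1\La+\cdots+\La X_g\La\subset A$ satisfies \eqref{eq:star} for every $X\in A$. Let $V=Av$ be a Harish-Chandra module with $\Fm v=0$. Then the $\La$-module $V^\Fm$ is generated by $gd$ elements.
\end{Lemma}

\begin{proof}
Let $p:V\to V^\Fm$ be the projection along the other generalized weight spaces. The map
\[
\varphi:A\to V^\Fm,\qquad \varphi(X)=p(Xv),
\]
is left $\La$-linear and surjective, and it kills $A\Fm$. Choose $a_1,\ldots,a_d$ spanning $\La$ modulo $\Fm$. Then
\begin{equation}\label{eq:span}
\varphi(\La X\La)=\La\varphi(Xa_1)+\cdots+\La\varphi(Xa_d),\qquad X\in A.
\end{equation}
In particular $\varphi(B)$ is generated by $gd$ elements, and it remains to show that $\varphi(B)=V^\Fm$.

Fix $X\in A$ and put $M=\varphi(\La X\La)$. By \eqref{eq:span}, $\Fm^NM=0$ for some $N$. Multiplying \eqref{eq:star} by $\La$ on both sides and applying $\varphi$ gives $M\subset\varphi(B)+\Fm M$. Iterating this inclusion, we get $M\subset\varphi(B)+\Fm^NM=\varphi(B)$. Thus $\varphi(X)\in\varphi(B)$, as required.
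\end{proof}

\subsection{Main finiteness theorem}

\begin{Theorem}[{\cite[Thm.~4.23]{Har2021}}]\label{thm:main}
Let $(\CH,\La)$ be a setting, and let $\Fm$ be a maximal ideal of $\La$ of finite codimension with $\dim_\K\Stab(\CH,\Fm)<\infty$. Let $F$ be any $\CH$-Galois $\La$-order, and let $A=F$ or $A=F^\opp$. Then
\begin{enumerate}[{\rm (i)}]
\item the set $\Irr(A,\Fm)$ is finite;
\item $\dim_\K V^\Fm<\infty$ whenever $[V]\in\Irr(A,\Fm)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $B=\La X_1\La+\cdots+\La X_g\La$ as in Proposition \ref{prp:bimodule}. Reversing the multiplication leaves each $\La X_j\La$ unchanged and interchanges the last two summands in \eqref{eq:star}. So Lemma \ref{lem:generators} applies to both choices of $A$.

Let $V_1,\ldots,V_r$ represent distinct elements of $\Irr(A,\Fm)$. Since $V_i^\Fm\ne0$, there is a nonzero $v_i\in V_i$ with $\Fm v_i=0$. Put
\[
V=V_1\oplus\cdots\oplus V_r,\qquad v=(v_1,\ldots,v_r).
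\]
The submodule $Av$ projects onto each $V_i$, so it has $r$ non-isomorphic composition factors. Since $V$ has length $r$, we have $Av=V$.

By Lemma \ref{lem:generators}, the $\La$-module $V^\Fm=\bigoplus_iV_i^\Fm$ is generated by $gd$ elements. Hence it is finite-dimensional and killed by a power of $\Fm$. This proves (ii). It also shows that $\Fm V_i^\Fm\neq V_i^\Fm$ for every $i$, so that
\[
r\le\sum_{i=1}^r\dim_{\La/\Fm}\big(V_i^\Fm/\Fm V_i^\Fm\big)=\dim_{\La/\Fm}\big(V^\Fm/\Fm V^\Fm\big)\le gd .
\]
Thus $\Irr(A,\Fm)$ has at most $gd$ elements, which proves (i).
\end{proof}

\begin{Remark}
We never used the antipode or the condition $LF=L\#\CH$. So the theorem, with the bound $|\Irr(A,\Fm)|\le gd$, holds when $\tH$ is only a bialgebra and $F$ is any subalgebra between $\La$ and $L\#\CH$ which preserves $\La$.
\end{Remark}

In that generality the hypothesis of \cite{DroFutOvs1994} can fail, as the next example shows.

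\begin{Example}
Let $\K=\C$, and let $\tH=\CH=\C[\si]$ be the bialgebra generated by a grouplike element $\si$. Let it act on $\La=\C[s,t]$ by $\si\tri s=s$ and $\si\tri t=st$. The powers of $\si$ extend to distinct field endomorphisms of $L$. By Dedekind's theorem on independence of characters, $F=\La\#\CH$ acts faithfully on $\La$.

The bimodule $\La\si\La=\La\si$ is not finitely generated on the right, because $\C[s,t]$ is not a finite $\C[s,st]$-module (reduce modulo $s$). So $\La$ is not a Harish-Chandra subalgebra of $F$.

Now take $\Fm=(s-2,t-1)$. For $n\ge1$, the element $s^nt\otimes1-1\otimes t$ is congruent to $2^n-1$ modulo $\Fn$, and it is a reductor for $\C\si^n$. In Proposition \ref{prp:bimodule} we may therefore take $\CC=\C1$ and $B=\La$, so that $g=d=1$. Hence each of $\Irr(F,\Fm)$ and $\Irr(F^\opp,\Fm)$ has exactly one element, namely $\La/\Fm$ with $\si$ acting as zero.
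\end{Example}

\end{document}
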